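# Exact long-wavelength laws for thermal conductivity, Poiseuille flow and second sound in 2D crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the linearized Peierls-Boltzmann equation of an unstrained hexagonal 2D crystal in the limits of large size and low frequency, without a relaxation time or memory function approximation. Flexural phonons scatter in nearly opposite pairs. As a result their heat current relaxes at a rate proportional to $k^4$, although their linewidth is proportional to $k^2$. From matching upper and lower bounds we show that the three-phonon thermal conductivity diverges at every temperature, even with umklapp and isotope scattering. It grows as $\frac12A\ln(1/z)$ with the Laplace frequency $z$, as $\frac23A\ln L$ with the sample length, and as $A\ln w$ with the ribbon width. We obtain $A$ in closed form. Normal four-phonon processes of relative strength $g$ make the conductivity finite, with leading term $\frac13A\ln(1/g)$. If crystal momentum is conserved, the Poiseuille conductivity grows as $w^2/\ln w$, and second sound survives in the infinite crystal with dispersion $Q/\sqrt{\ln(1/Q)}$. Both prefactors are determined exactly.

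## I. Introduction

Flexural (ZA) phonons carry a large part of the heat in suspended graphene [1]. Their frequent normal (N) collisions led to predictions of Poiseuille flow and second sound in 2D crystals [2,3] and to numerical studies of the phonon viscosity [4]. Scuracchio, Michel and Peeters (SMP) [5] derived hydrodynamic equations from the cubic coupling between in-plane and flexural displacements. Using memory functions they found finite transport coefficients, and a ribbon conductivity that first grows as $w^2$ and then saturates.

Such a description requires the inverse collision operator to be well behaved at long wavelengths. For a quadratic flexural branch this has been disputed. The three-phonon conductivity of unstrained graphene is finite in the relaxation time approximation [6], and full numerical solutions were reported to converge with size [7,8]. Han and Ruan [9] found instead a logarithmic growth with the size of the wave-vector mesh, which disappears when four-phonon scattering [10] is included. Their numerical observation is the closest precedent of the present work. Recent calculations add a renormalized flexural dispersion [11]. On the hydrodynamic side, the viscous heat equations leave unstrained 2D crystals open [12]. Shang *et al.* [13] showed that the inertia of the flexural phonon gas diverges logarithmically with size. They concluded, within the Callaway model, that drifting second sound is absent in an infinite crystal.

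Here we treat these questions analytically with the full collision operator. To our knowledge neither the divergence nor its coefficients have been derived before. Two ideas are borrowed. The slow relaxation of odd angular harmonics by head-on collisions is known for 2D electrons [14,15]. The bounds combine the Kohler variational principle [16] with the parity formulation of neutron transport [17].

Section II specifies the model and the assumptions. In Sec. III we reduce the collision operator at long wavelengths and bound it from below. In Sec. IV we calculate the singular parts of the transport coefficients. Section V treats the thermal conductivity, and Sec. VI treats Poiseuille flow and second sound. Temperature dependences follow in Sec. VII and conclusions in Sec. VIII.

## II. Basic concepts

As in Ref. [5], the deviation from the Bose distribution $n$ is written $n'\nu$, with $n'=n(1+n)/k_BT$. We set the coherent lattice displacement to zero, as SMP do for the conductivity and the bare second sound velocity. Without driving terms the kinetic equation and the scalar product, taken per unit area, are

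$$
(\partial_t+\vec v\cdot\vec\nabla+\hat C)\nu=0,\qquad 
\langle f|\nu\rangle=\sum_{\rm branches}\int\frac{d^2k}{(2\pi)^2}\,n'f\nu . \tag{1}
$$

The flexural and in-plane parts of the norm are $\|\cdot\|_\zeta$ and $\|\cdot\|_\parallel$. Energy, crystal momentum and heat current are $E=\hbar\omega$, $P=\hbar k_x$ and $J=v_xE$. We write $\|E\|^2=Tc_v$ and $\langle J|P\rangle=T\sigma$, with $\sigma>0$.

The operator $\hat C$ is symmetric and non-negative. It commutes with the inversion $\vec k\to-\vec k$, to which "odd" and "even" refer, and with the mirror $k_x\to-k_x$. We define

$$
D[\nu]=\langle\nu|\hat C|\nu\rangle,\qquad 
D^*[f]=\sup_\nu\frac{\langle f|\nu\rangle^2}{D[\nu]}=\langle f|\hat C^{-1}|f\rangle . \tag{2}
$$

The bulk conductivity is $D^*[J]/T$. The memory function formula of SMP is the quotient in Eq. (2) at $\nu=J$, so it is a lower bound. We will use the triangle inequality for $\sqrt{D^*}$, and the Schwarz inequality in the form $(D_a+D_b)^*[f_a+f_b]\le D_a^*[f_a]+D_b^*[f_b]$.

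Below an arbitrarily small frequency $2\varepsilon_0$ we describe the crystal by isotropic elasticity. The flexural frequency is $\alpha k^2$. The in-plane frequencies are $c_jq$, with $j=1$ (LA) and $j=2$ (TA). The areal mass density is $\rho$, and the cubic interaction is

$$
\Phi^{(3)}=\frac12\int d^2r\,\big[\lambda\,\delta_{ab}\,\partial_cu_c+2\mu\,\partial_au_b\big]\,\partial_au_z\,\partial_bu_z,\qquad \lambda,\mu>0 . \tag{3}
$$

Rotational invariance identifies $\lambda$ and $\mu$ with the Lamé coefficients, but we use this only in Sec. VII. The long-wavelength coupling of SMP has the form (3) with $\lambda=\mu$.

Long flexural waves are slower than sound, so Eq. (3) allows only the process $j\leftrightarrow\zeta+\zeta$. We write $D=D_0+D'$. Here $D_0$ contains these processes for $c_jq<2\varepsilon_0$. The form $D'\ge0$ contains all other collisions, including umklapp (U) and impurity scattering.

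We fix a sufficiently small $\omega_0\ll\varepsilon_0$. Flexural modes below $\omega_0$ and in-plane modes below $2\omega_0$ are called *soft*. Constants implied by $\lesssim$ and $O(\cdot)$ may depend on the material, on $T$ and on $\omega_0$. Arguments of logarithms are measured in fixed units. The short waves enter only through the following assumptions.

**(i) Other scattering of soft modes is weak.** There is a constant $r\ge0$ such that

$$
\begin{aligned}
D'[\nu]&\ge r\|\omega\nu\|^2_{\zeta,\rm soft} &&\text{for odd }\nu,\\
D'[\nu]&\le r\|\omega\nu\|_\zeta^2+O\big(\|\sqrt\omega\,\nu\|_\parallel^2\big) &&\text{for }\nu\text{ supported on soft modes.}
\end{aligned}\tag{4}
$$

In the Hamiltonian of SMP, the two partners of a soft flexural phonon have nearly equal wave vectors and frequencies. The ZA branch lies below the in-plane branches away from the zone center, so both partners are long waves. These collisions belong to $D_0$, and $r=0$. Isotope scattering [18] adds a rate $r\omega^2$ with $r=g_2v_{\rm at}/8\alpha$, where $g_2$ is the mass variance and $v_{\rm at}$ the area per atom. The last term in Eq. (4) allows in-plane damping proportional to $\omega$.

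**(ii) Modes of finite frequency relax.** For every fixed $\omega_1>0$ and every mirror-odd $\nu$, one of the following holds:

$$
\begin{aligned}
\text{case R:}\quad & D[\nu]\gtrsim\|\nu\|^2_{\omega>\omega_1};\\
\text{case N:}\quad & D[\nu]\gtrsim\min_u\|\nu-uP\|^2_{\omega>\omega_1},\quad D[P]=0,\quad r=0 .
\end{aligned}\tag{5}
$$

Case R includes resistive processes. Case N is the ideal hydrodynamic limit.

**(iii) The only normalizable collision invariant is $E$.** This is needed only for second sound. The form $D_0$ also conserves the number of flexural phonons plus twice the number of in-plane phonons, but neither this invariant nor $P$ has finite norm.

## III. Collision operator at long wavelengths

### A. Angular decomposition

Let an in-plane phonon of wave vector $\vec q$ and frequency $2\varepsilon$ decay into flexural phonons $\vec k_\pm=\vec q/2\pm\vec p$. Energy conservation gives $p^2=\varepsilon/\alpha-q^2/4$. The angle $\varphi$ between $\vec p$ and $\vec q$ is free. The small parameter is

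$$
h=\frac qp=\frac{2\sqrt{\alpha\varepsilon}}{c_j}\,[1+O(\varepsilon)] . \tag{6}
$$

The flexural frequencies, and the angles of $\vec k_\pm$ relative to $\vec q$, are

$$
\begin{gathered}
\omega_\pm=\varepsilon\pm d,\qquad d=\alpha pq\cos\varphi=\varepsilon h\cos\varphi\,[1+O(\varepsilon)],\\
\varphi_+=\varphi-\tfrac h2\sin\varphi+O(h^2),\qquad \varphi_-=\pi+\varphi+\tfrac h2\sin\varphi+O(h^2).
\end{gathered}\tag{7}
$$

With $\Delta\nu=\nu_j(\vec q)-\nu_\zeta(\vec k_+)-\nu_\zeta(\vec k_-)$, the golden rule gives

$$
D_0=\frac1{2k_BT}\sum_j\int\frac{d^2q\,d^2p}{(2\pi)^4}\,
\frac{2\pi\hbar q^2V_j^2\;n_j(1+n_+)(1+n_-)}{8\rho^3\,(c_jq)\,\omega_+\omega_-}\,
\delta(c_jq-\omega_+-\omega_-)(\Delta\nu)^2 . \tag{8}
$$

The vertices are $V_1=\lambda\,\vec k_+\!\cdot\vec k_-+2\mu(\hat q\cdot\vec k_+)(\hat q\cdot\vec k_-)$ and $V_2=-\mu p^2\sin2\varphi$. Hence $V_j^2/\omega_+\omega_-=\alpha^{-2}S_j^2[1+O(\varepsilon)]$, where

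$$
S_1=B+\mu\cos2\varphi,\qquad S_2=\mu\sin2\varphi,\qquad B=\lambda+\mu .
$$

The Bose factors equal $(k_BT/\hbar)^3/2\varepsilon^3$ to the same accuracy. The delta function turns $d^2p$ into $d\varphi/4\alpha$. Therefore

$$
D_0=\sum_j\frac{(k_BT)^2}{32\pi\hbar^2\rho^3\alpha^3c_j^4}\int_0^{\varepsilon_0}\frac{d\varepsilon}{\varepsilon}\,\big\langle[1+O(\varepsilon)]\,S_j^2(\Delta\nu)^2\big\rangle_{\varphi,\hat q}. \tag{9}
$$

Only the positive weight has been expanded. The difference $\Delta\nu$ is still exact.

By isotropy $D_0$ is a sum over angular harmonics. For one harmonic $m\ge1$ we put $\nu_\zeta=\hbar kF(\omega)\cos m\theta$ and $\nu_j=\hbar p\,G_j(\varepsilon)\cos m\theta$, or the same with sines. Here $\theta$ is the polar angle of the mode's wave vector. For long flexural waves,

$$
\langle\nu|\tilde\nu\rangle_\zeta=\rho_0\int F\tilde F\,[1+O(\omega^2)]\frac{d\omega}{\omega},\qquad \rho_0=\frac{k_BT}{8\pi\alpha^2}. \tag{10}
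$$

We define $\xi_j=\langle S_j^2\cos2\varphi\rangle_\varphi/\langle S_j^2\rangle_\varphi$ and $U_j=\langle S_j^2|e^{2i\varphi}-\xi_j|^2\rangle_\varphi$. Explicitly,

$$
U_1=\frac{B^4+\mu^4/4}{B^2+\mu^2/2},\qquad U_2=\frac{\mu^2}2 .
$$

The material constants that govern the results are

$$
a_j=\frac{k_BT\,U_j}{2\rho^3\alpha^2c_j^4},\qquad a=a_1+a_2,\qquad b=\alpha\Big(\frac{a_1}{c_1^2}+\frac{a_2}{c_2^2}\Big). \tag{11}
$$

With $F_\pm=F(\omega_\pm)$, Eq. (9) becomes

$$
\begin{gathered}
D_0=\frac{\rho_0}4\sum_j\frac{a_j}{U_j}\int_0^{\varepsilon_0}d\varepsilon\,\big\langle[1+O(\varepsilon)]\,S_j^2\,|G_j-Z|^2\big\rangle_\varphi,\\
Z=\big(k_+F_+e^{im\varphi_+}+k_-F_-e^{im\varphi_-}\big)/p .
\end{gathered}\tag{12}
$$

For the two lowest harmonics,

$$
\begin{aligned}
m=1:&\quad Z=\tfrac h2(F_++F_-)+e^{i\varphi}(F_+-F_-),\\
m=2:&\quad Z=e^{2i\varphi}(F_++F_-)+O(h)\,(|F_+|+|F_-|).
\end{aligned}\tag{13}
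$$

The diagonal terms of Eq. (12) give the flexural linewidth $\omega\sum_ja_j\langle S_j^2\rangle_\varphi/2U_j$. For odd $m$ and smooth $F$, however, the two terms of $Z$ cancel at leading order. Odd harmonics therefore relax more slowly, by a factor of order $h^2$.

### B. Lower bounds on the relaxation frequencies

We now show that no slower relaxation occurs in the harmonics we need, without assuming that $F$ is smooth. In Eq. (12) we keep only $j=2$ and $\pi/6\le\varphi\le5\pi/12$. Since $G_2$ is real,

$$
D_0\gtrsim\int_{\pi/6}^{5\pi/12}d\varphi\int_0^{\varepsilon_0}d\varepsilon\,({\rm Im}\,Z)^2 . \tag{14}
$$

*Odd $m$.* Put $f=kF$ and $s_\pm=\pm\sin m\varphi_\pm$, so that $p\,{\rm Im}Z=f_+s_+-f_-s_-$. At fixed $\varphi$ we multiply by $(f_+s_++f_-s_-)/\sqrt\varepsilon$ and integrate up to some $\varepsilon_m$. Changing variables to $\omega_\pm$ gives

$$
\int_0^{\varepsilon_m}\frac{f_+^2s_+^2-f_-^2s_-^2}{\sqrt\varepsilon}\,d\varepsilon
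=\int_0^{\varepsilon_m+d}N_+f^2d\omega-\int_0^{\varepsilon_m-d}N_-f^2d\omega , \tag{15}
$$

where $N_\pm=s_\pm^2/[\sqrt\varepsilon\,(1\pm\partial_\varepsilon d)]\ge0$. By the Schwarz inequality, the modulus of the left side is

$$
\lesssim\Big[\int({\rm Im}Z)^2d\varepsilon\Big]^{1/2}\Big[\int_0^{\varepsilon_m+d}f^2d\omega\Big]^{1/2}.
$$

At equal $\omega$, Eq. (7) gives

$$
N_+-N_-=-\frac{4\sqrt\alpha}{c_2}\cos\varphi\,\sin^2m\varphi\,[1+m\tan\varphi\cot m\varphi]+O(m^2\sqrt\omega). \tag{16}
$$

For $m=1$ this is negative and bounded away from zero. We take $\varepsilon_1=3\omega_0$. The interval $|\omega-\varepsilon_1|<d$ then contributes at most $O(\|\nu\|^2_{\omega>\omega_0})$ to Eq. (15). Integration over $\varphi$ yields

$$
\int_0^{2\omega_0}\omega F^2d\omega\lesssim D_0+\|\nu\|^2_{\omega>\omega_0}\qquad(m=1). \tag{17}
$$

For odd $m\ge3$ we keep only the angles for which $m\varphi$ modulo $\pi$ lies in $[3\pi/4,5\pi/6]$. Their measure is bounded below uniformly in $m$. On this set $\sin^2m\varphi\ge1/4$, and the bracket in Eq. (16) is at most $1-m/\sqrt3<-m/5$.

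Hence $N_+\ge N_+-N_-\gtrsim m$ throughout the range of Eq. (15), provided $\varepsilon_m=\omega_*/m^2$ with a small constant $\omega_*$. The end interval now has the favorable sign, and

$$
m^2\int_0^{\omega_*/m^2}\omega F^2d\omega\lesssim D_0\qquad(m=3,5,\dots), \tag{18}
$$

uniformly in $m$. We choose $2\omega_0<\omega_*/9$.

*The harmonic $m=2$.* Let $\delta(\omega)=2\sqrt\alpha\,\omega^{3/2}/c_2$. The measure in Eq. (14) is comparable to $d\omega_+d\omega_-/\delta$, and it covers all pairs with $0.55<(\omega_+-\omega_-)/\delta<1.7$. Take $x<2\omega_0$, and let $x-x'$ and $x'-x''$ both lie in $[0.6,0.7]\,\delta(x)$. Then all three pairs in

$$
2F(x)=[F(x)+F(x')]-[F(x')+F(x'')]+[F(x)+F(x'')]
$$

are covered. We square this identity, average over $x'$ and $x''$, and integrate over $x$. The $O(h)$ term of Eq. (13) contributes $O(\omega_0)\int_0^{2\omega_0}F^2d\omega$, which is absorbed for small $\omega_0$. Thus

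$$
\int_0^{2\omega_0}F^2d\omega\lesssim D_0\qquad(m=2). \tag{19}
$$

*In-plane modes.* From $|G_j|\le|G_j-Z|+|Z|$ we get

$$
\|\sqrt\omega\,\nu\|^2_{\parallel,\rm soft}\lesssim\sum_j\int_0^{\omega_0}\varepsilon G_j^2\,d\varepsilon\lesssim D_0+\int_0^{2\omega_0}\omega F^2d\omega .
$$

Together with Eq. (5), these estimates bound $D^*[f]$ for any mirror-odd source $f$ of definite parity:

$$
\begin{aligned}
D^*[f]&\lesssim\|f/\omega\|_\zeta^2+\|f/\sqrt\omega\|_\parallel^2 &&\text{for odd $f$ with soft harmonics }m=1,3,\\
D^*[f]&\lesssim\|f/\sqrt\omega\|^2 &&\text{for even $f$ with soft harmonic }m=2 .
\end{aligned}\tag{20}
$$

In case N the first line requires $\langle f|P\rangle=0$. One then applies Eq. (17) to $\nu-uP$, for which $\int f^2d\omega$ in Eq. (15) is still finite.

## IV. Transport coefficients

We introduce an auxiliary frequency $\Omega\ll\omega_0$ and set $\Lambda=\ln(\omega_0/\Omega)$. Let $\Theta(x)$ be a smooth step, equal to 0 for $x<1$ and to 1 for $x>2$.

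For any function $f$ of the modes, $f_\Omega$ denotes $f\,\Theta(\omega/\Omega)$ on the flexural branch and $f\,\Theta(\omega/2\Omega)$ on the in-plane branches. We also use the window $\chi(\omega)=\Theta(\omega/\Omega)[1-\Theta(2\omega/\omega_0)]$.

Suppose $|\omega^nW^{(n)}|\lesssim\bar W$ for $n\le2$, where $\bar W$ is a power of $\omega$. A change of variables then gives, for arbitrary $F$,

$$
\int W(\varepsilon)F(\varepsilon\pm d)\,d\varepsilon=\int F(\omega)\big[W\mp(Wd)'+O(h^2\bar W)\big]d\omega . \tag{21}
$$

### A. Heat current

Consider case R and define

$$
A=\frac{4\alpha^2\rho_0}{T(b+r)}=\frac{k_B}{2\pi(b+r)} . \tag{22}
$$

The long-wavelength flexural part of $J$ has $m=1$ and amplitude $2\alpha\omega$.

We first construct a trial function $o_\kappa$, with $m=1$ and

$$
F=\frac{2\alpha\chi}{(b+r)\omega},\qquad G_j=h\,[F(\varepsilon)+(1+\xi_j)\varepsilon F'(\varepsilon)] .
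$$

By Eq. (13), $G_j-Z=-h\varepsilon F'(e^{2i\varphi}-\xi_j)+O(h^2/\varepsilon)$. Hence $D_0=\rho_0b\int\omega^3F'^2d\omega+O(1)$. For $F\propto1/\omega$ this corresponds to the transport rate $b\omega^2$. Using also Eqs. (4) and (10), we find

$$
\begin{gathered}
\langle J|o_\kappa\rangle=TA\Lambda+O(1),\qquad D[o_\kappa]\le TA\Lambda+O(1),\\
\|o_\kappa\|^2\lesssim\Omega^{-2},\qquad \|\sqrt{|v|}\,o_\kappa\|^2\lesssim\Omega^{-3/2},\qquad D^*[v_yo_\kappa]\lesssim\Omega^{-2}.
\end{gathered}\tag{23}
$$

The last estimate follows from Eq. (20).

Next we show that no function does better at leading order. For an arbitrary $\nu$, odd and mirror-odd, we form from its $m=1$ component

$$
X_j(\varepsilon)=U_j^{-1}\big\langle S_j^2(e^{-2i\varphi}-\xi_j)(Z-G_j)\big\rangle_\varphi . \tag{24}
$$

This average annihilates every $\varphi$-independent term, including $G_j$, and maps $e^{2i\varphi}$ to 1. The Schwarz inequality gives

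$$
D_0\ge\frac{\rho_0}4\sum_ja_j\int[1+O(\varepsilon)]X_j^2\,d\varepsilon . \tag{25}
$$

We insert Eq. (13), apply Eq. (21), and use $2e^{i\varphi}\cos\varphi=1+e^{2i\varphi}$. With $I=\int\chi F\,d\omega$,

$$
\int\frac\chi hX_j\,d\varepsilon=-\int_0^{2\omega_0}F\,[\chi+\omega\chi'+O(\sqrt\omega)]\,d\omega=-I+O(\sqrt D).
$$

The error is controlled by Eqs. (5) and (17), because $\int\omega\chi'^2d\omega=O(1)$.

Since $\int\chi^2h^{-2}d\varepsilon=c_j^2[\Lambda+O(1)]/4\alpha$, Eq. (25) implies $\rho_0b\,\tilde I^2\le[\Lambda+O(1)]D_0$, where $\tilde I=\max\{0,|I|-O(\sqrt D)\}$. Similarly, Eq. (4) implies $\rho_0rI^2\le[\Lambda+O(1)]D'$.

Equations (10) and (20) give $\langle J_\Omega|\nu\rangle=2\alpha\rho_0I+O(\sqrt D)$. Adding the two inequalities, we obtain

$$
D^*[J_\Omega]\le TA\Lambda+O(\sqrt\Lambda). \tag{26}
$$

Let $J_>$ denote $J$ with only its flexural part below $\Omega$ removed. Equation (20) gives $D^*[J_>-J_\Omega]=O(1)$, so Eq. (26) holds for $J_>$ as well.

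### B. Momentum current

The long-wavelength flexural part of $v_yP$ has the angular factor $\sin2\theta$ and amplitude $\sqrt{\alpha\omega}$. We define

$$
\eta_0=\frac{\rho_0\alpha}{a}. \tag{27}
$$

Let $e_\eta$ be the $m=2$ function with $F=\chi\sqrt{\alpha/\omega}\,/a$ and $G_j=2\xi_jF(\varepsilon)$. Then $G_j-Z=-2F(e^{2i\varphi}-\xi_j)+O(1)$, and

$$
\langle v_yP|e_\eta\rangle=\eta_0\Lambda+O(1),\quad D[e_\eta]\le\eta_0\Lambda+O(1),\quad \|\sqrt{|v|}\,e_\eta\|^2\lesssim\Omega^{-1/2}. \tag{28}
$$

For the converse we apply Eqs. (24) and (25) to the $m=2$ component of an arbitrary $\nu$. With $I=\int\chi F\omega^{-1/2}d\omega$, Eqs. (13), (19) and (21) give

$$
\int\chi\,\varepsilon^{-1/2}X_j\,d\varepsilon=2I+O(\sqrt D).
$$

Hence $\rho_0a\,\tilde I^2\le[\Lambda+O(1)]D$. Since $\langle v_yP_\Omega|\nu\rangle=\rho_0\sqrt\alpha\,I+O(\sqrt D)$, it follows in both cases R and N that

$$
D^*[v_yP_\Omega]\le\eta_0\Lambda+O(\sqrt\Lambda). \tag{29}
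$$

Letting $\Omega\to0$ in Eqs. (23) and (28) shows that the bulk conductivity and the bulk shear viscosity $D^*[v_yP]$ are infinite. This conclusion uses only the upper bound in Eq. (4).

## V. Thermal conductivity

We consider case R. The frequency $\Omega$ appears only in trial functions, and no cutoff is imposed on the kinetic equation.

### A. Frequency dependence

For real $z>0$ let $D_z=D+z\|\cdot\|^2$. The Laplace-transformed Green-Kubo conductivity is $\kappa(z)=D_z^*[J]/T$. It satisfies

$$
\frac{\langle J|o_\kappa\rangle^2}{D[o_\kappa]+z\|o_\kappa\|^2}\le T\kappa(z)\le D^*[J_\Omega]+\frac{\|J-J_\Omega\|^2}{z}.
$$

We have $\|J-J_\Omega\|^2\lesssim\Omega^2$. The choice $\Omega=z^{1/2}$ makes both $z$-dependent terms $O(1)$, so

$$
\boxed{\kappa(z)\simeq\tfrac12A\ln(1/z)}\qquad(z\to0). \tag{30}
$$

Here and below, $\simeq$ means equality up to a relative error $O(\Lambda^{-1/2})$.

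### B. Length dependence

Consider a strip $|x_n|<\ell/2$ with a temperature gradient along $x$. There are two geometries:

- For $n=x$ and $\ell=L$, the strip is a wide sheet between two black reservoirs.
- For $n=y$ and $\ell=w$, it is a long ribbon with diffusely scattering edges.

We measure $\nu$ from local equilibrium at the linear temperature profile. For unit driving force,

$$
v_n\partial_n\nu+\hat C\nu=J,\qquad \nu=0\ \text{for phonons entering at an edge}. \tag{31}
$$

In the ribbon $\nu$ is mirror-odd, so diffuse re-emission indeed contributes zero. The conductivity is $T\kappa=\overline{\langle J|\nu\rangle}$, where the bar averages over $x_n$. Solutions are understood to have finite entropy production.

The odd and even parts of $\nu$ obey

$$
v_n\partial_n\nu_e+\hat C\nu_o=J,\qquad v_n\partial_n\nu_o+\hat C\nu_e=0,
$$

with $\nu_e=\pm{\rm sgn}(v_n)\nu_o$ at $x_n=\pm\ell/2$. Define $\mathcal B[f]=\ell^{-1}\sum_{\rm edges}\|\sqrt{|v_n|}f\|^2$, and let round brackets denote the associated bilinear forms. For any odd $o$ and even $e$, integration by parts gives

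$$
\begin{aligned}
T\kappa&=\overline{D[\nu_o]}+\overline{D[\nu_e]}+\mathcal B[\nu_o],\\
\overline{\langle J|o\rangle}&=\overline{D(o,\nu_o)}-\overline{\langle v_n\partial_no|\nu_e\rangle}+\mathcal B(o,\nu_o),\\
T\kappa&=\overline{\langle J-v_n\partial_ne|\nu_o\rangle}+\overline{D(e,\nu_e)}+\mathcal B(e,\nu_e).
\end{aligned}
$$

We apply the Schwarz inequality to the last two lines and use the first, noting that $\mathcal B[\nu_e]=\mathcal B[\nu_o]$. This gives

$$
\frac{\overline{\langle J|o\rangle}^{\,2}}{\overline{D[o]}+\overline{D^*[v_n\partial_no]}+\mathcal B[o]}\le T\kappa\le\overline{D^*[J-v_n\partial_ne]}+\overline{D[e]}+\mathcal B[e]. \tag{32}
$$

For the sheet we take $o=o_\kappa$, independent of $x$. Then $\mathcal B[o]\lesssim\Omega^{-3/2}/L$.

For the upper bound we take $e=x(E-E_\Omega)$, so that $J-v_x\partial_xe=J_\Omega$. For $E-E_\Omega$, the quantity $\Delta\nu$ is a second difference of order $d^2/\varepsilon\sim\varepsilon^2$, supported at $\varepsilon\lesssim\Omega$. Equations (9) and (4) give $D_0\lesssim\Omega^4$ and $D'\lesssim\Omega^3$. Hence $\overline{D[e]}\lesssim L^2\Omega^3$, while $\mathcal B[e]\lesssim L\Omega^{3/2}$.

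All these terms are $O(1)$ for $\Omega=L^{-2/3}$. Therefore

$$
\boxed{\kappa(L)\simeq\tfrac23A\ln L}\qquad(L\to\infty). \tag{33}
$$

### C. Width dependence

We now set $\Omega=1/w$. For the lower bound we take $o=\psi(y)o_\kappa$. The profile $\psi$ equals 1 except within a distance $w/\sqrt\Lambda$ of the edges, where it falls linearly to zero. Then $\mathcal B[o]=0$ and $\bar\psi=1-\Lambda^{-1/2}$. By Eq. (23), $\overline{D^*[v_y\partial_yo]}\lesssim\sqrt\Lambda$.

For the upper bound we take $e=ye_w$, with the purely flexural function

$$
e_w=2\hbar\omega\sum_{l=1}^{M}\sin2l\theta,\qquad M=\big\lfloor\sqrt{\Omega/\omega}\big\rfloor . \tag{34}
$$

It vanishes for $\omega>\Omega$. Multiplication by $v_y=v\sin\theta$ makes the sum telescope:

$$
J-v_ye_w=J_>+H,\qquad H=\hbar\omega v\cos(2M+1)\theta\quad(\omega<\Omega).
$$

Each harmonic $m=2M+1$ of $H$ is supported where $m^2\omega\le9\Omega<\omega_*$, so Eq. (18) applies. Moreover, Eqs. (4) and (12) give $D[\nu]\lesssim\|\sqrt\omega\,\nu\|^2$ for soft flexural $\nu$. Consequently

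$$
\begin{gathered}
D^*[H]\lesssim\int_0^\Omega\frac{d\omega}{\omega M^2}=O(1),\\
D[e_w]\lesssim\int_0^\Omega\omega M\,d\omega\lesssim\Omega^2,\qquad \mathcal B[ye_w]\lesssim w\,\Omega^{3/2}.
\end{gathered}\tag{35}
$$

The two sides of Eq. (32) again agree, and

$$
\boxed{\kappa(w)\simeq A\ln w}\qquad(w\to\infty). \tag{36}
$$

Edges are often modeled by adding a rate $|v|/w$ to $\hat C$. The argument of Sec. V A, with $\|(J-J_\Omega)/\sqrt{|v|}\|^2\lesssim\Omega^{3/2}$, then gives $\frac23A\ln w$. That prescription misses one third of the true slope. The physical reason is that the fast even harmonics make the heat current diffuse, rather than stream freely, toward the edges.

### D. Four-phonon processes

We now add $gD_4$ to $D$, where $g>0$ sets the relative strength. The form $D_4$ describes the normal processes $\zeta\zeta\leftrightarrow\zeta\zeta$ and $\zeta\leftrightarrow\zeta\zeta\zeta$ below $\varepsilon_0$. We use the standard membrane vertex, obtained by static elimination of the in-plane field [19]. Up to a positive constant for each process,

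$$
\begin{gathered}
D_4[\nu]=\sum\int d^2k_1d^2k_2d^2k_3\,\frac{\delta(\Delta\omega)\,\mathcal V^2\,(\Delta\nu)^2}{\prod_{i=1}^4\omega_i\sinh(\hbar\omega_i/2k_BT)},\\
\mathcal V=\sum_{(ab)(cd)}(\vec k_a\times\hat K)^2(\vec k_c\times\hat K)^2 .
\end{gathered}\tag{37}
$$

The second sum runs over the three pairings, and $\vec K$ is the wave vector exchanged between the pairs.

*Lower bound on $\kappa$.* Order the moduli so that $k_1\le k_2\le k_3\le k_4$. Since $|\vec k_a\times\hat K|=|\vec k_b\times\hat K|\le\min(k_a,k_b)$, we have $\mathcal V\le3k_1^2k_3^2$. The integrand is therefore $\lesssim\delta(\Delta\omega)(\Delta\nu)^2/k_2^4k_4^4$.

Energy conservation puts phonons 3 and 4 on opposite sides of the reaction, so $\vec k_4-\vec k_3=\vec k_2\pm\vec k_1$. Integrating the delta function over $\vec k_3$ gives $O(k_4/|\vec k_2\pm\vec k_1|)$. An octave of $k_2$ and of $k_4$ thus has measure $O(k_2^3k_4)$.

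Take a smooth bump supported on a ring $k\sim1$. It has $|\Delta\nu|\lesssim\min(1,k_2)$, and $\Delta\nu=0$ unless $k_4\gtrsim1$. The sum of $\min(1,k_2^2)/k_2k_4^3$ over octaves converges.

The flexural part of $o_\kappa$ is a sum of rescaled bumps of amplitude $1/k$ at $\omega\sim2^n\Omega$. By scaling, each has $D_4\lesssim(2^n\Omega)^{-3}$. The triangle inequality gives

$$
D_4[o_\kappa]\lesssim\Omega^{-3}. \tag{38}
$$

*Upper bound on $\kappa$.* We drop the ordering, and keep only $m=1$ and the processes $\vec K/2\pm\vec p\to\vec K/2\pm\vec p\,'$. Let $\perp$ denote the component normal to $\vec K$. All terms of $\mathcal V$ are non-negative, so $\mathcal V\ge p_\perp^2p_\perp'^2$. The rotational average of $(\Delta\nu)^2$ is at least

$$
\tfrac12\hbar^2\,[p_\perp(F_1-F_2)-p'_\perp(F_3-F_4)]^2 .
$$

The cross term is odd under $p'_\perp\to-p'_\perp$ and integrates to zero. Integrating over the remaining angles, we find for every $s\le\Omega$

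$$
D_4\gtrsim s^{-3}\int_s^{4s}\!\!\int_s^{4s}[F(\omega_1)-F(\omega_2)]^2\,d\omega_1d\omega_2 .
$$

Let $\bar F_n$ be the mean of $F$ on $[2^{-n}\Omega,2^{1-n}\Omega]$. The last bound gives $(\bar F_{n+1}-\bar F_n)^2\lesssim2^{-n}\Omega D_4$. Equations (5) and (17) give $\Omega^2\bar F_0^2\lesssim D$. Summing over $n$,

$$
\Big|\int_0^\Omega F\,d\omega\Big|\lesssim\sqrt D+\sqrt{\Omega^3D_4}.
$$

By Eq. (10) this implies

$$
(D+gD_4)^*[J-J_>]\lesssim1+\Omega^3/g. \tag{39}
$$

Together with Eq. (26), this shows that the bulk conductivity is finite for every $g>0$. Taking $\Omega=g^{1/3}$ in Eqs. (38) and (39), we obtain

$$
\boxed{\kappa(g)\simeq\tfrac13A\ln(1/g)}\qquad(g\to0). \tag{40}
$$

Further four-phonon processes with bounded soft-mode rates leave Eq. (40) unchanged. They add only $O(g\Omega^{-2})$ to the form evaluated at $o_\kappa$, and they cannot raise $\kappa$.

Reference [9] attributed the convergence partly to four-phonon U-processes. We see that four-phonon N-processes suffice, provided momentum is relaxed at finite frequency.

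## VI. Poiseuille flow and second sound

We turn to case N, with $g=0$. The function $P-P_\Omega$ has $G_j=hF(\varepsilon)$, so $G_j-Z=O(h)$ and is supported at $\varepsilon\lesssim\Omega$. Therefore

$$
\begin{gathered}
D[P_\Omega]=D[P-P_\Omega]\lesssim\Omega^2,\\
\|P_\Omega\|^2,\ \langle P|P_\Omega\rangle=\rho_0\Lambda+O(1),\qquad \langle J|P_\Omega\rangle,\ \langle J_>|P\rangle=T\sigma+O(\Omega).
\end{gathered}\tag{41}
$$

### A. Poiseuille flow

We set $\Omega=1/w$ and insert $o=\psi(y)P_\Omega$ into Eq. (32), with $\psi=1-4y^2/w^2$. Here $\bar\psi=2/3$ and $\overline{\psi'^2}=16/3w^2$. Equations (29) and (41) give

$$
T\kappa\ge\frac{(T\sigma)^2w^2}{12\,\eta_0\Lambda}\,[1-O(\Lambda^{-1/2})].
$$

For the upper bound we take $e=y(ue_\eta+e_w)$, with

$$
u=\frac{\langle P|J_>\rangle}{\langle v_yP|e_\eta\rangle}\simeq\frac{T\sigma}{\eta_0\Lambda}.
$$

Then $J-v_y\partial_ye=(J_>-uv_ye_\eta)+H$. The term in parentheses is orthogonal to $P$ and has soft harmonics $m=1,3$. By Eq. (20) its $D^*$ is $O(\Lambda+u^2\Omega^{-2})=O(w^2/\Lambda^2)$.

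Equations (28) and (35) give $D^*[H]=O(1)$ and $\mathcal B[e]=O(w^{3/2})$. The leading term is

$$
\overline{D[e]}\le\frac{w^2}{12}\,u^2\eta_0\Lambda\,[1+O(\Lambda^{-1/2})],
$$

which matches the lower bound. Hence

$$
\boxed{\kappa(w)\simeq\frac{T\sigma^2w^2}{12\,\eta_0\ln w}}\qquad(w\to\infty). \tag{42}
$$

This has the form of the Poiseuille formula of SMP, but the shear viscosity is width dependent and equal to $\eta_0\ln w$.

### B. Second sound

The decay of a thermal grating of wave vector $Q$ in an infinite crystal is described by

$$
\Psi_Q(t)=\frac{\langle E|e^{-(\hat C+iQv_x)t}|E\rangle}{Tc_v}.
$$

Let $\hat\Psi_Q(z)$ be its Laplace transform. We write $(z+\hat C+iQv_x)^{-1}E=\nu_e-i\nu_o$, so that

$$
(z+\hat C)\nu_e+Qv_x\nu_o=E,\qquad (z+\hat C)\nu_o=Qv_x\nu_e .
$$

It follows that $Tc_v\hat\Psi_Q=D_z[\nu_e]+D_z[\nu_o]$. Scalar multiplication of the two equations by $E$ and by an arbitrary odd $o$ gives

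$$
\|E\|^2=D_z(E,\nu_e)+Q\langle J|\nu_o\rangle,\qquad 
Tc_v\hat\Psi_Q=\langle E-Qv_xo|\nu_e\rangle+D_z(o,\nu_o).
$$

The Schwarz inequality then yields

$$
\frac1{z+Q^2D_z^*[J]/Tc_v}\le\hat\Psi_Q(z)\le\frac{D_z^*[E-Qv_xo]+D_z[o]}{Tc_v}. \tag{43}
$$

We define

$$
\boxed{\omega_Q^2=\frac{16\pi\alpha^2\sigma^2}{k_Bc_v}\,\frac{Q^2}{\ln(1/Q)}} \tag{44}
$$

and let $Q\to0$ at fixed $s=z/\omega_Q>0$, with $\Omega=z^{1/2}$. Then $\Lambda/\ln(1/Q)\to\frac12$, and $T\sigma^2Q^2/(c_v\rho_0\Lambda\,\omega_Q^2)\to1$.

For the left side of Eq. (43) we split

$$
J=uP_\Omega+(J-J_>)+(J_>-uP_\Omega),\qquad u=\frac{\langle P|J_>\rangle}{\langle P|P_\Omega\rangle}.
$$

The bound $D_z^*[f]\le\|f\|^2/z$ gives $(T\sigma)^2[1+o(1)]/z\rho_0\Lambda$ for the first term and $O(1)$ for the second. The third term is orthogonal to $P$, and Eq. (20) bounds it by $O(\Lambda+1/z\Lambda^2)$. Hence $\liminf z\hat\Psi_Q\ge s^2/(1+s^2)$.

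For the right side we take $o=\tau c_vP_\Omega/\sigma Q$, with $\tau$ fixed. Write $v_xP=(\sigma/c_v)E+R$. The remainder $R$ is normalizable and orthogonal to $E$. Assumption (iii) and the spectral theorem give

$$
zD_z^*[R]=\langle R|z(z+\hat C)^{-1}|R\rangle\to0 .
$$

Also $\|v_x(P-P_\Omega)\|\to0$. With Eq. (41) we obtain $\limsup z\hat\Psi_Q\le(1-\tau)^2+\tau^2s^2$. The minimum over $\tau$ is $s^2/(1+s^2)$, so the bounds coincide:

$$
\omega_Q\hat\Psi_Q(s\omega_Q)\to\frac s{1+s^2}. \tag{45}
$$

The function $\Psi_Q(|t|)$ is real and positive definite. It is therefore the Fourier transform of an even probability measure, the normalized dynamic structure function. Equation (45) states that the Stieltjes transform of this measure, in units of $\omega_Q$, converges to that of $\frac12(\delta_1+\delta_{-1})$. The measures therefore converge weakly, and

$$
\Psi_Q(t/\omega_Q)\to\cos t\qquad(Q\to0). \tag{46}
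$$

In this limit the whole spectral weight lies in a doublet at $\pm\omega_Q$ whose relative width vanishes. The velocity $\omega_Q/Q$ tends to zero, in agreement with the divergent inertia found in Ref. [13]. The drifting mode nevertheless exists in the infinite crystal, because flexural phonons with $b\omega^2\ll\omega_Q$ cannot follow the drift and add no inertia.

## VII. Temperature dependence of the coefficients

For a rotationally invariant crystal, $\rho c_1^2=B+\mu$ and $\rho c_2^2=\mu$. For $r=0$, Eqs. (11), (22) and (27) reduce to

$$
A=\frac{\alpha}{\pi T}\Big[\frac1{2\mu}+\frac{U_1}{(B+\mu)^3}\Big]^{-1},\qquad 
\eta_0=\frac{\rho\alpha}{4\pi}\Big[\frac12+\frac{U_1}{(B+\mu)^2}\Big]^{-1}. \tag{47}
$$

These expressions hold at every $T>0$. They contain neither $\hbar$ nor any umklapp rate.

The ratio of viscosity to inertia is $\eta_0/\rho_0=\alpha/a$. This kinematic viscosity varies as $1/T$ at all temperatures, whereas the memory function estimate of SMP gives $T^{-2}$ at low $T$.

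At low $T$ the flexural branch dominates and $\sigma=c_v=\pi k_B^2T/12\hbar\alpha$. The leading terms (42) and (44), with the limits in $w$ and $Q$ taken first, become

$$
\kappa=\frac{\pi^2k_B^4T^3w^2}{1728\,\hbar^2\alpha^2\eta_0\ln w},\qquad 
\frac{\omega_Q^2}{Q^2}=\frac{4\pi^2\alpha k_BT}{3\hbar\ln(1/Q)}. \tag{48}
$$

For a pure crystal with classical statistics, three-phonon rates scale as $T$ and four-phonon rates as $T^2$. Then $g\propto T$, and Eq. (40) gives $\kappa\propto T^{-1}\ln(1/T)$ in the weakly anharmonic limit, instead of the usual $1/T$ law.

As an illustration we insert representative values for graphene: $\lambda=53$ N/m, $\mu=150$ N/m, $\rho=7.6\times10^{-7}$ kg/m² and $\alpha=6.2\times10^{-7}$ m²/s. At 300 K this gives $b=1.4\times10^{-17}$ s, $\eta_0=4.8\times10^{-14}$ kg/s and $A=1.6\times10^{-7}$ W/K. For a thickness of 0.335 nm, $A$ corresponds to about 480 W m⁻¹K⁻¹. Natural isotope disorder lowers it by about 3%. At $\omega/2\pi=1$ THz the transport rate $b\omega^2$ is nearly forty times smaller than the three-phonon linewidth.

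## VIII. Conclusions

We have determined the leading long-wavelength behavior of the phonon kinetic equation of an unstrained 2D crystal under assumptions (i)–(iii). With a quadratic flexural branch, the finite three-phonon conductivity given by the memory function method is a lower bound on an infinite quantity. The exact laws are Eqs. (30), (33) and (36) for frequency, length and width, and Eq. (40) in the presence of four-phonon scattering. Their slopes are in the ratio $3:4:6:2$ and share one closed-form constant. They provide a mechanism for both the divergence and its removal observed numerically in Ref. [9]. When momentum is conserved, Eqs. (42) and (44) replace the usual Poiseuille and second sound laws.

These are statements about the kinetic equation specified in Sec. II, and several questions remain open:

- We have not computed the additive constants, which depend on the whole Brillouin zone.
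- We have not verified assumption (i) for collisions involving optical branches. Any added form bounded on soft modes as in Eq. (4) preserves the divergence, but can change $A$.
- Tension, a renormalized flexural dispersion [11], and the coupling of second sound to lattice deformations [5] are not included.

In graphene at room temperature four-phonon scattering is strong [9–11], so we expect it to cut off the logarithms early. There, Eqs. (33), (36) and (47) serve mainly as benchmarks for numerical solutions. They also show that an additional scattering mechanism should be compared with the transport rate $b\omega^2$, which is much smaller than the three-phonon linewidth.

## References

1. L. Lindsay, D. A. Broido and N. Mingo, Phys. Rev. B **82**, 115427 (2010).
2. S. Lee, D. Broido, K. Esfarjani and G. Chen, Nat. Commun. **6**, 6290 (2015).
3. A. Cepellotti *et al.*, Nat. Commun. **6**, 6400 (2015).
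4. X. Li and S. Lee, Phys. Rev. B **97**, 094309 (2018).
5. P. Scuracchio, K. H. Michel and F. M. Peeters, *Phonon hydrodynamics, thermal conductivity and second sound in 2D crystals*, arXiv:1904.06327 (2019).
6. N. Bonini, J. Garg and N. Marzari, Nano Lett. **12**, 2673 (2012).
7. G. Fugallo *et al.*, Nano Lett. **14**, 6109 (2014).
8. Y. Kuang, L. Lindsay, S. Shi, X. Wang and B. Huang, Int. J. Heat Mass Transf. **101**, 772 (2016).
9. Z. Han and X. Ruan, Phys. Rev. B **108**, L121412 (2023); arXiv:2302.12216.
10. T. Feng and X. Ruan, Phys. Rev. B **97**, 045202 (2018).
11. N. K. Ravichandran, *Elasticity reshapes heat flow in graphene*, arXiv:2604.03910 (2026).
12. M. Simoncelli, N. Marzari and A. Cepellotti, Phys. Rev. X **10**, 011019 (2020).
13. M.-Y. Shang, W.-H. Mao, N. Yang, B. Li and J.-T. Lü, *A unified theory of second sound in two dimensional materials*, arXiv:2204.04852 (2022).
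14. R. N. Gurzhi, A. N. Kalinenko and A. I. Kopeliovich, Phys. Rev. Lett. **74**, 3872 (1995).
15. P. Ledwith, H. Guo, A. Shytov and L. Levitov, Phys. Rev. Lett. **123**, 116601 (2019).
16. J. M. Ziman, *Electrons and Phonons* (Clarendon, Oxford, 1960), Ch. 7.
17. V. S. Vladimirov, Trudy Mat. Inst. Steklov **61**, 3 (1961).
18. S. Tamura, Phys. Rev. B **27**, 858 (1983).
19. D. R. Nelson and L. Peliti, J. Phys. (Paris) **48**, 1085 (1987).
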